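# Joint flattening rank and the order of magnitude of rainbow matching numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the flattening-rank theorem of Munhá Correia, Sudakov and Tomon to a sharp inequality for the joint rank of all flattenings. This improves their bound on rainbow matchings of size $t$ in $r$-uniform hypergraphs by a factor of $t$. We prove that the new bound is tight up to an absolute constant for all $r\ge3$ and $t\ge2$, and that it is asymptotically exact as $t\to\infty$ and then $r\to\infty$. The same holds for $r$-partite hypergraphs.

## 1. Introduction

### Previous results

A tensor $T:A^d\to\mathbb F$ is *semi-diagonal* if it is nonzero on constant tuples and zero on tuples with pairwise distinct entries. Munhá Correia, Sudakov and Tomon [7] proved that its flattening ranks satisfy
$$\sum_{i=1}^d\operatorname{frank}_i(T)\ge \frac{d}{d-1}|A|,\qquad\text{and hence}\qquad \max_i\operatorname{frank}_i(T)\ge\frac{|A|}{d-1}. \tag{1}$$

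Their principal application concerns a problem of Aharoni and Berger [1], also studied in [2, 5]. Let $F(r,t)$ be the largest number of matchings of size $t$ (repetitions allowed) in an $r$-uniform hypergraph that have no *rainbow* matching of size $t$. Here a rainbow matching takes its edges from distinct members of the list. Let $f(r,t)$ be the same maximum for $r$-partite hypergraphs.

It is known that $f(2,t)=2t-2$ [1]. For $r\ge3$, the best bounds I know of are
$$F(r,t)\le(t-1)\binom{rt}{r}$$
from [7], and the following results of Pohoata, Sauermann and Zakharov [9].

* $F(r,t)\le (r+1)^rt^r$ and $f(r,t)\le(t-1)t^r$.
* $F(r,t)\ge f(r,t)\ge(\lfloor t/r\rfloor-1)^r$ for $t\ge2r$.
* For fixed $t$, $\ f(r,t)\ge t^{r-O(\sqrt r)}$ and $F(r,t)\ge\big(t^t/(t-1)^{t-1}\big)^{r-O(\sqrt r)}$.

These leave a gap of about $(r^2+r)^r$ for fixed $r$ and large $t$, and a gap of $e^{O(\sqrt r)}$ for fixed $t\ge3$.

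### New results

Let $X$ be a finite set, $d\ge2$, and $T:X^d\to\mathbb F$. A *fibre in direction $i$* is a function $X\to\mathbb F$ obtained by fixing all arguments of $T$ except the $i$-th. For $J\subseteq[d]$, the *joint flattening rank* $\rho_J(T)$ is the dimension of the span of all fibres with directions in $J$. Thus $\rho_{\{i\}}=\operatorname{frank}_i$, and $\rho_{[d]}$ can be $d$ times smaller than $\sum_i\operatorname{frank}_i$.

**Theorem 1.** *Let $M_1,\dots,M_N\subseteq X$, not necessarily disjoint or distinct. Suppose that*

1. *$T$ vanishes whenever two of its arguments are equal;*
2. *for every $a$, $T$ is not identically zero on $M_a^d$;*
3. *$T$ vanishes on $M_{a_1}\times\dots\times M_{a_d}$ whenever $a_1,\dots,a_d$ are pairwise distinct.*

*Then $\rho_J(T)\ge \frac{|J|}{d-1}N$ for every $J\subseteq[d]$ with $|J|\ge d-1$.*

This contains (1). Given a semi-diagonal $T$, put $X=A\times[d]$ and $M_a=\{a\}\times[d]$. Set $T'((a_1,1),\dots,(a_d,d))=T(a_1,\dots,a_d)$, and let $T'$ be zero elsewhere. Then $T'$ satisfies the hypotheses, and $\rho_J(T')=\sum_{i\in J}\operatorname{frank}_i(T)$. In particular, the examples in [7] show that Theorem 1 is sharp.

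The gain over (1) comes when fibres in different directions lie in one small space. This happens for matchings, and it takes us below $(t-1)\binom{rt}{r}$, which [9] identified as a barrier for the earlier linear-algebraic approach.

**Theorem 2.** *There is an absolute constant $c>0$ such that, for all $r\ge3$ and $t\ge2$,*
$$c\binom{rt}{r}\le F(r,t)\le\Big(1-\frac1t\Big)\binom{rt}{r},\qquad c\,t^r\le f(r,t)\le\Big(1-\frac1t\Big)t^r.$$
*One can take $c=1/96$ for all but finitely many pairs $(r,t)$.*

The upper bounds improve $(t-1)\binom{rt}{r}$ and $(t-1)t^r$ by a factor of $t$. They improve $(r+1)^rt^r$ by a factor of more than $r!$. The case $t=3$ gives $f(r,3)=\Theta(3^r)$, the order of magnitude of a function that Alon [2] asked about.

The next theorem shows that the leading constant $1$ in the upper bounds is optimal.

**Theorem 3.** *For fixed $r\ge3$, each of*
$$\liminf_{t\to\infty}\frac{F(r,t)}{\binom{rt}{r}}\qquad\text{and}\qquad\liminf_{t\to\infty}\frac{f(r,t)}{t^r}$$
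*is at least $(1-1/r)^r$, and is also at least $1-O\big((\log r/r)^{1/3}\big)$.*

So the asymptotic gap for fixed $r$ falls from $(r^2+r)^r$ to at most $27/8$, and it tends to $1$ as $r$ grows. We do not determine the exact constant for fixed $r$.

### Conventions

We treat both problems together.

* In the *general setting*, every $r$-set is *admissible*, $\Phi=F$, and $D(r,t)=\binom{rt}{r}$.
* In the *partite setting*, only transversals of the $r$ parts are admissible, $\Phi=f$, and $D(r,t)=t^r$.

In both settings, a union of $t$ disjoint admissible edges contains exactly $D(r,t)$ admissible edges.

## 2. The rank inequality and the upper bounds

The proof refines the exchange argument of [7]. The additional point is that hypothesis 1 makes suitably chosen fibres in different directions linearly independent.

**Proof of Theorem 1.** We use induction on $N$, the case $N=0$ being trivial. Restricting $T$ does not increase $\rho_J$, so we may assume $X=\bigcup_aM_a$.

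A *state* is a tuple on which $T$ is nonzero, together with an assignment of distinct colours from $[N]$ to some of its positions. A position may receive colour $a$ only if its entry lies in $M_a$. Choose a state $S_0$, with tuple $(x_1,\dots,x_d)$, having as many coloured positions as possible. By hypothesis 3, some position $j_0$ is uncoloured.

We construct states $S_0,\dots,S_k$ and distinct positions $j_0,\dots,j_k$, with $j_1,\dots,j_k$ coloured in $S_0$, such that for every $h$:

* $S_h$ uses the same set of colours as $S_0$;
* in $S_h$, position $j_h$ is uncoloured and has entry $x_{j_h}$;
* outside $\{j_0,\dots,j_h\}$, the entries and colours of $S_h$ agree with those of $S_0$.

Start with $k=0$. At any stage, let $Y$ be the set of the $k$ colours of $j_1,\dots,j_k$ in $S_0$. Let $\varphi_h$ be the fibre through the tuple of $S_h$ in direction $j_h$.

Suppose $\varphi_h(y)\ne0$ for some $h\le k$ and some $y\in M_a$ with $a\notin Y$. Put $y$ in position $j_h$ of $S_h$. Colour $a$ must already be in use, since otherwise we could colour one more position. Let $j_{k+1}$ be its position in $S_0$. This position is not among $j_0,\dots,j_k$, so in $S_h$ it also has colour $a$ and entry $x_{j_{k+1}}$. Move colour $a$ from $j_{k+1}$ to $j_h$. The resulting state $S_{k+1}$ has the required properties.

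The process stops with $k\le d-1$. Then $\varphi_0,\dots,\varphi_k$ all vanish on $X'=\bigcup_{a\notin Y}M_a$. Since $\varphi_0\ne0$, we have $k\ge1$.

Moreover, $\varphi_h(x_{j_h})\ne0$. For $l>h$ we have $\varphi_h(x_{j_l})=0$, because the corresponding tuple contains $x_{j_l}$ twice. Hence $\varphi_0,\dots,\varphi_k$ are linearly independent.

Let $T'$ be the restriction of $T$ to $(X')^d$. It satisfies the hypotheses with the $N-k$ sets $M_a$, $a\notin Y$. Consider restriction to $X'$ as a linear map on the span of the $J$-fibres of $T$. Its image contains the $J$-fibres of $T'$, and its kernel contains every $\varphi_h$ with $j_h\in J$. There are $k+1\ge dk/(d-1)$ such indices $h$ if $|J|=d$, and at least $k$ if $|J|=d-1$. In both cases, induction gives
$$\rho_J(T)\ge\rho_J(T')+\frac{|J|}{d-1}k\ge\frac{|J|}{d-1}N.\qquad\square$$

**Proof of the upper bounds in Theorem 2.** Let $M_1,\dots,M_N$ be matchings of size $t$ with no rainbow matching of size $t$, and let $X$ be the set of their edges. We use the determinant tensors of [7, 9], which go back to the method of Lovász [6].

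In the general setting, assign to the vertices vectors in $\mathbb R^{rt}$, any $rt$ of which are independent. Let $Z_e$ be the $rt\times r$ matrix of the vectors of an edge $e$, in a fixed order. Put
$$T(e_1,\dots,e_t)=\det(Z_{e_1}|\cdots|Z_{e_t}).$$
By Laplace expansion, every fibre, in every direction, is a linear combination of the same $\binom{rt}{r}$ functions of $e$, namely the maximal minors of $Z_e$.

In the partite setting, assign vectors $z_v\in\mathbb R^t$, any $t$ of which are independent. Writing $e(j)$ for the vertex of $e$ in part $j$, put
$$T(e_1,\dots,e_t)=\prod_{j=1}^r\det(z_{e_1(j)},\dots,z_{e_t(j)}).$$
Every fibre is a linear combination of the $t^r$ functions $e\mapsto\prod_jz_{e(j)}(i_j)$, where $i_1,\dots,i_r\in[t]$.

In both cases $T\ne0$ exactly when the edges are pairwise disjoint. Theorem 1 therefore applies with $d=t$, and gives $\frac{t}{t-1}N\le\rho_{[t]}(T)\le D(r,t)$. $\square$

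## 3. The lower bound for large $r$

All our lower bounds use the following principle. The idea of forcing several edges that belong to a single matching also underlies the construction in [9].

**Lemma 4.** *Let $G$ be a hypergraph of admissible edges on at most $rt$ vertices. Let $R_1,\dots,R_n$ be sets of $k$ edges each, no two sharing an edge. Suppose that*

* *each $R_a$ lies in a perfect matching $M_a$ containing no edge of any other $R_b$;*
* *every perfect matching of $G$ contains some $R_a$.*

*Then $\Phi(r,t)\ge(k-1)n$.*

**Proof.** We may assume $n\ge1$, so $G$ has $rt_0$ vertices for some integer $t_0\le t$. Take $k-1$ copies of each $M_a$. A matching of size $t_0$ is perfect, so it contains some $R_a$. The $k$ edges of $R_a$ are available in only $k-1$ colours, so the matching is not rainbow. Finally, add the same $t-t_0$ new disjoint edges to every matching in the list. This creates no rainbow matching of size $t$. $\square$

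Taking all complementary pairs of admissible edges on $2r$ vertices gives the known bound $\Phi(r,2)\ge D(r,2)/2$.

**Proposition 5.** *If $t\ge3$ and $r\ge10\ln(5t)$, then $\Phi(r,t)\ge D(r,t)/96$.*

**Proof.** Take $rt$ vertices, with $t$ in each part in the partite setting. Put $u=t-2$ and designate $u$ vertices $\ell_1,\dots,\ell_u$ as *locks*. In the partite setting, place at most $t/2$ locks in each part.

Let $H$ be the set of admissible edges containing no lock. Then
$$|H|\ge D(r,t)/4. \tag{2}$$
In the partite setting this follows from $1-x\ge4^{-x}$ on $[0,1/2]$. In the general setting, the proportion of lock-free edges is $\prod_{j=0}^{r-1}\big(1-\frac{u}{rt-j}\big)\ge(1-1/r)^r\ge1/4$.

*Counting configurations.* A *configuration* is an ordered perfect matching $(x,y,z_1,\dots,z_u)$ of admissible edges with $\ell_i\in z_i$ for all $i$. For $I\subseteq[u]$, let $c(I)$ be the number of configurations that agree with a given one in $x$ and in all $z_i$ with $i\notin I$. By symmetry, this does not depend on the given configuration. We have $c(\emptyset)=1$, and every $x\in H$ is the first entry of exactly $c([u])$ configurations.

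Write $n_j=D(r,j)$. If $|I|=s$ and $i\notin I$, then
$$\frac{n_{s+2}}{t^2}\le\frac{c(I\cup\{i\})}{c(I)}\le n_{s+2}. \tag{3}$$
Indeed, the ratio counts the choices of $z_i$. These are the admissible edges, inside a union of $s+2$ disjoint edges, that contain $\ell_i$ and avoid $s$ other locks. A uniformly random admissible edge in that union contains $\ell_i$ with probability $1/(s+2)$. Given this, it contains any other specified vertex with probability at most $1/(s+2)$. So the required proportion is at least $2/(s+2)^2\ge t^{-2}$.

Now let $0<s=|I|<u$. The sequence $n_j/j^r$ is nondecreasing, and the AM–GM inequality gives
$$\prod_{j=2}^{s+1}\frac{j}{s+2}\le\Big(\frac{s+3}{2s+4}\Big)^s\le\Big(\frac23\Big)^s.$$
Hence (3) yields
$$c(I)\le n_2\cdots n_{s+1}\le\big(n_{s+2}(2/3)^r\big)^s,\qquad \frac{c(I)}{c([u])}\le\Big(\frac{t^2}{n_{s+2}}\Big)^{u-s}.$$

Set $p=(4c([u]))^{-1/u}$. Our assumption on $r$ gives $(2/3)^r\le(5t)^{-4}$. Since $s(u-s)/u\ge\min(s,u-s)/2$, we obtain
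$$p^sc(I)\le c(I)^{\frac{u-s}{u}}\Big(\frac{c(I)}{c([u])}\Big)^{\frac su}\le\big(t^2(2/3)^r\big)^{\frac{s(u-s)}u}\le(25t)^{-\min(s,u-s)}.$$
As $\binom us\le t^{\min(s,u-s)}$, it follows that
$$\sum_{\emptyset\ne I\subseteq[u]}p^{|I|}c(I)\le\frac14+2\sum_{j\ge1}25^{-j}=\frac13. \tag{4}$$

*The random choice.* Form $P$ by including each admissible edge with exactly one lock independently with probability $p$. Call a configuration *present* if $z_1,\dots,z_u\in P$. Call it *isolated* if it is present, no other present configuration has first entry $x$, and no other present configuration has second entry $y$.

Condition on a given configuration being present. Any other configuration with the same first entry differs from it in the edges $z_i$ for a nonempty set $I$ of indices. It is then present with probability $p^{|I|}$. By (4), the probability that some such configuration is present is at most $1/3$. The same holds for the second entry.

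The expected number of isolated configurations is therefore at least $\frac13|H|c([u])p^u=|H|/12$. Fix a $P$ with at least this many.

Swapping $x$ and $y$ preserves isolation. So the isolated configurations give at least $|H|/24$ unordered pairs $\{x,y\}$, no two sharing an edge. Let $G$ consist of $P$ and the edges of these pairs. Each pair extends to a perfect matching using only edges of $P$.

Conversely, a perfect matching of $G$ consists of one edge of $P$ through each lock and two lock-free edges $x,y$. It is thus a present configuration with first entry $x$. Since $x$ belongs to an isolated configuration, $\{x,y\}$ is one of our pairs. Lemma 4 with $k=2$, together with (2), completes the proof. $\square$

## 4. A forcing construction

For small $r$ we replace the random edges by gadgets, in the spirit of those used by Dell and Marx [4] for kernelization lower bounds.

Throughout, $r\ge3$. In both settings we now give every vertex a part, indexed modulo $r$. In the general setting the parts are only labels.

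**Lemma 6 (switch).** *Let $S$ have $\ell\ge1$ vertices in each part. One can add $(r-1)\ell$ new vertices to each part and choose transversal edges on $S$ and the new vertices, each containing a new vertex, so that exactly two matchings cover all the new vertices. One of them ("off") avoids $S$, and the other ("on") covers $S$.*

**Proof.** Write $S=\{s_{i,j}:i\in\mathbb Z_\ell,\ j\in\mathbb Z_r\}$, with $s_{i,j}$ in part $j$. For $1\le b\le r-1$, add a vertex $w_{i,j,b}$ in part $j+b$. Take the edges
$$E_{i,j}=\{s_{i,j}\}\cup\{w_{i,j,b}:1\le b\le r-1\},\qquad O_{i,b}=\{w_{i,j,b}:j\in\mathbb Z_r\},$$
except that in $O_{i,1}$ we replace $w_{i,0,1}$ by $w_{i+1,0,1}$.

Each new vertex lies in exactly one $E$-edge and one $O$-edge. So a matching covering the new vertices uses exactly one edge of each intersecting pair. The intersection graph is connected, because $O_{i,2}$ meets every $E_{i,j}$, and $O_{i,1}$ meets both $E_{i,1}$ and $E_{i+1,0}$. Hence the matching consists of all the $O$-edges or of all the $E$-edges. $\square$

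Let $\Omega=\Omega_1\times\dots\times\Omega_n$ be a product of nonempty finite sets, and put $\sigma=\sum_i|\Omega_i|$. Call a map from $\Omega$ to a vertex set $V$ *local* if it depends on at most two coordinates and, in the partite setting, takes all its values in one part.

**Lemma 7 (selector).** *Let $\psi_1,\dots,\psi_L:\Omega\to V$ be local. There are a set $W$ of at most $4r^2L\sigma$ new vertices and a family $\mathcal S$ of admissible edges on $V\cup W$, each meeting $W$, with the following property.*

*For $S\subseteq V$, the family $\mathcal S$ has a matching with vertex set $W\cup S$ if and only if $S=\{\psi_1(\xi),\dots,\psi_L(\xi)\}$ for some $\xi\in\Omega$ for which these $L$ vertices are distinct.*

**Proof.** For each $\pi\in[L]$, choose coordinates $i(\pi,1),i(\pi,2)$, possibly equal, that determine $\psi_\pi$. Set aside the part containing the values of $\psi_\pi$ (any part, in the general setting). Split the other $r-1$ parts into nonempty classes $J_{\pi,1},J_{\pi,2}$. The family $\mathcal S$ has three kinds of edges.

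*Token edges.* For every $\pi$, every $h\in\{1,2\}$ and every $\omega\in\Omega_{i(\pi,h)}$, take a transversal edge $K_{\pi,h,\omega}$ on $r$ new vertices. Let $K^+_{\pi,h,\omega}$ consist of its vertices in the parts $J_{\pi,h}$, and let $K^-_{\pi,h,\omega}$ consist of the others. Both pieces are nonempty.

*Reading edges.* For every $\pi$ and every $\xi\in\Omega$, take the admissible edge
$$K^+_{\pi,1,\xi_{i(\pi,1)}}\cup K^+_{\pi,2,\xi_{i(\pi,2)}}\cup\{\psi_\pi(\xi)\}.$$

*Switches.* For $i\in[n]$ and $\omega\in\Omega_i$, let $B_{i,\omega}$ be the union of the pieces $K^-_{\pi,h,\omega}$ with $i(\pi,h)=i$. Its number of vertices in each part is at most $2L$ and does not depend on $\omega$. So we can choose a nonempty set $C_i$ of new vertices such that every $B_{i,\omega}\cup C_i$ has exactly $2L+1$ vertices in each part. Attach a separate switch to each set $B_{i,\omega}\cup C_i$.

The number of new vertices is at most $2L\sigma r+(2L+1)r^2\sigma\le4r^2L\sigma$.

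Consider a matching in $\mathcal S$ that covers $W$. To cover $C_i$, exactly one of the switches belonging to $i$ must be on. Call its index $\xi_i$. For $\omega\ne\xi_{i(\pi,h)}$, the token edge $K_{\pi,h,\omega}$ must be used, in order to cover $K^-_{\pi,h,\omega}$. For $\omega=\xi_{i(\pi,h)}$, that token edge cannot be used.

Thus exactly two pieces $K^+$ remain for each $\pi$. They can be covered only by the reading edge containing both of them and $\psi_\pi(\xi)$. Conversely, these choices form a matching covering $W$ whenever the vertices $\psi_\pi(\xi)$ are distinct. $\square$

Now let $V$ be a disjoint union of $m$ transversal edges, called *rows*. Some rows are *locked*, and each locked row has one distinguished vertex, its *lock*. Let $v_1,\dots,v_{kr}:\Omega\to V$ be local maps. Call $\xi\in\Omega$ *valid* if the vertices $v_\pi(\xi)$ lie in distinct rows, and in that case let $U(\xi)$ be the set of these vertices.

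**Proposition 8.** *Let $H$ be a family of admissible lock-free edges in $V$, partitioned into groups of $k$ edges. Suppose that:*

*(a) for some $a>0$, every edge of $H$ has at least $a$ vertices in locked rows, while every $U(\xi)$ has fewer than $(k+1)a$;*

*(b) the groups are exactly the partitions of the sets $U(\xi)$ into edges of $H$.*

*Then $\Phi(r,t)\ge(1-1/k)|H|$ for every $t\ge m+4kr^3\sigma$.*

**Proof.** Apply Lemma 7 to the $L=kr(r-1)$ local maps obtained by shifting each $v_\pi$ cyclically within its row by $1,\dots,r-1$ parts. Since $2(r-1)>r$, their values at $\xi$ are distinct exactly when $\xi$ is valid. Let $G$ consist of $\mathcal S$, the rows and $H$. It has at most $rt$ vertices. No row lies in $H$, by (a) and lock-freeness.

In a perfect matching of $G$, the edges from $\mathcal S$ cover $W$. So, for some valid $\xi$, they leave uncovered exactly $U(\xi)$ and the rows disjoint from $U(\xi)$. Each locked row among these must be used as an edge, in order to cover its lock.

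The edges from $H$ therefore partition the union of $U(\xi)$ and some number $j\ge0$ of unlocked rows. There are $k+j$ such edges. Counting their vertices in locked rows and using (a) gives $(k+j)a<(k+1)a$, so $j=0$. By (b), these edges form a group.

Conversely, every group partitions some $U(\xi)$, so it extends to a perfect matching using only rows and edges of $\mathcal S$. Apply Lemma 4 to the $|H|/k$ groups. $\square$

## 5. Completing the proof of Theorem 2

Suppose that $3\le r<10\ln(5t)$ and that $t$ is large. Let $q$ be the largest multiple of $r$ with $2q^2+16r^5q\le t$. Then $m:=2q^2=t-O(r^5\sqrt t)$, with an absolute implied constant.

Index the rows by $(\alpha,\beta,\varepsilon)\in[q]^2\times\{0,1\}$, and write $(\alpha,\beta,\varepsilon,j)$ for the vertex of such a row in part $j$. Lock every row, placing its lock in part $\alpha\bmod r$. Each part then has $m(1-1/r)$ vertices that are not locks.

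Let $H$ consist of the admissible lock-free edges whose $r$ vertices have distinct pairs $(\alpha,\beta)$. Group each edge with its mirror image, obtained by changing $\varepsilon$ at every vertex. Thus $k=2$.

For each $h\in[r]$, let $\Omega$ have two coordinates, $(\alpha_h,j_h)$ and $\beta_h$. Here $\alpha_h,\beta_h\in[q]$. The part $j_h$ is arbitrary in the general setting and equals $h$ in the partite setting. Then $\sigma\le2r^2q$, and the $2r$ maps
$$v_{h,\varepsilon}=(\alpha_h,\beta_h,\varepsilon,j_h)$$
are local.

Condition (a) holds with $a=r$. For (b), note that a set $U(\xi)$ consists of $r$ mirror pairs of vertices. An edge of $H$ inside it takes one vertex from each pair, so its complement in $U(\xi)$ is its mirror image. Every group arises in this way.

Proposition 8 gives $\Phi(r,t)\ge|H|/2$. Choosing the vertices of an edge one at a time, and using $\binom{rt}{r}\le(rt)^r/r!$ in the general setting, we get
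$$\frac{|H|}{D(r,t)}\ge\Big(\frac{m(1-1/r)-2r}{t}\Big)^r=\Big(1-\frac1r\Big)^r\Big(1-O\big(r^6/\sqrt t\big)\Big)\ge\frac8{27}-o(1).$$
This holds uniformly over our range of $r$ as $t\to\infty$.

Together with Proposition 5 and the case $t=2$, this proves $\Phi(r,t)\ge D(r,t)/96$ for all but finitely many pairs with $r\ge3$ and $t\ge2$. For the remaining pairs, $\Phi(r,t)\ge1$ suffices after decreasing $c$. $\square$

## 6. Proof of Theorem 3

We now need large groups. We obtain them by almost decomposing a dense hypergraph into induced matchings; see [3] for this phenomenon in graphs. We use the following consequence of the theorem of Pippenger and Spencer [8].

> Fix $k\ge2$. Consider a sequence of regular $k$-uniform hypergraphs whose number of vertices tends to infinity, with degree $\Delta>0$ and maximum codegree $o(\Delta)$. Then they have matchings covering a $1-o(1)$ fraction of their vertices.

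Fix integers $r\ge3$, $k\ge2$ and $g\ge1$. We will lock a $1/g$ fraction of the rows. Call an $r$-tuple or $r$-set of vertices *typical* if it contains no lock and its number of vertices in locked rows lies in
$$\Big[\Big(1-\frac1{3k}\Big)\frac rg,\ \Big(1+\frac1{3k}\Big)\frac rg\Big].$$
Let $\gamma$ be the probability that $r$ independent random vertices are typical, when each is a lock with probability $1/(gr)$ and lies in a locked row with probability $1/g$. We claim that
$$\liminf_{t\to\infty}\frac{\Phi(r,t)}{D(r,t)}\ge\Big(1-\frac1k\Big)\gamma. \tag{5}$$
We may assume $\gamma>0$.

**A template.** Put $b=1+\binom k2r^2$ and let $q$ be large. Take $m_0=grq^b$ rows, indexed by $(\tau,w)\in[gr]\times[q]^b$. Lock row $(\tau,w)$ if $\tau\le r$, placing its lock in part $\tau$. Call $w$ the *word* of each vertex in this row.

Let $H_0$ be the set of typical admissible edges whose $r$ words differ pairwise in every coordinate. As $q\to\infty$,
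$$|H_0|=(\gamma+o(1))D(r,m_0).$$

A *cluster* is a set of $k$ edges of $H_0$ such that

* the $kr$ words have distinct first letters;
* any two vertices from different edges have words that agree in some coordinate.

The vertices of a cluster lie in distinct rows, and its own $k$ edges are the only edges of $H_0$ inside its union. Clusters exist for large $q$: devote one of the last $b-1$ coordinates to each pair of vertices required to agree, and make all other letters distinct.

Every edge of $H_0$ lies in the same number $\Delta>0$ of clusters. To see this, specify an edge by its set of words together with an assignment of a value $\tau$ and a part to each word. The number of permitted assignments is the same for every set of words, and being a cluster depends only on the words. Finally, permuting letters separately in each coordinate acts transitively on the possible sets of $r$ words.

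Suppose $e\ne e'$ lie in a common cluster, and fix a first letter occurring in $e'$. In the first coordinate, transpose it with any of the $q-2r$ letters that are not first letters in $e\cup e'$. These transpositions preserve clusters, fix $e$, and send $e'$ to $q-2r$ different edges. Hence at most $(k-1)\Delta/(q-2r)$ clusters contain both $e$ and $e'$.

Apply the quoted theorem to the hypergraph of clusters on the vertex set $H_0$. It gives a family $\mathcal C$ of clusters, no two sharing an edge, with
$$k|\mathcal C|=(\gamma+o(1))D(r,m_0)\qquad(q\to\infty). \tag{6}$$

**Blowing up.** For each $C\in\mathcal C$, list its edges as $e^C_1,\dots,e^C_k$. List the vertices of each as $e^C_i(1),\dots,e^C_i(r)$, ordered by part in the partite setting.

Replace every template row by $s$ copies, preserving parts and locks. Write $(v,\lambda)$ for copy $\lambda\in[s]$ of the vertex $v$. On $\Omega=\mathcal C\times[s]^r$, define the local maps
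$$v_{i,j}(C,\lambda_1,\dots,\lambda_r)=(e^C_i(j),\lambda_j).$$
Here $\sigma=|\mathcal C|+rs$, and every $\xi\in\Omega$ is valid.

The group of $\xi$ consists of the $k$ edges $\{v_{i,1}(\xi),\dots,v_{i,r}(\xi)\}$, for $i\in[k]$. Any one of these edges determines $\xi$. So the groups are disjoint, and their union $H$ has $k|\mathcal C|s^r$ edges.

Projection to the template is injective on $U(\xi)$, and the union of a cluster contains no further edge of $H_0$. This gives condition (b) of Proposition 8. Condition (a) holds with $a=(1-\frac1{3k})\frac rg$, because $U(\xi)$ has at most $(k+\frac13)\frac rg<(k+1)a$ vertices in locked rows. Hence
$$\Phi(r,t)\ge\Big(1-\frac1k\Big)k|\mathcal C|s^r\qquad\text{whenever}\qquad t\ge(m_0+4kr^4)s+4kr^3|\mathcal C|.$$

For fixed $r$ we have $D(r,t)\sim\kappa t^r$, where $\kappa=r^r/r!$ in the general setting and $\kappa=1$ in the partite setting. Fix $q$, let $t\to\infty$, and take $s$ as large as possible. This gives
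$$\liminf_{t\to\infty}\frac{\Phi(r,t)}{D(r,t)}\ge\Big(1-\frac1k\Big)\frac{k|\mathcal C|}{\kappa(m_0+4kr^4)^r}.$$
Letting $q\to\infty$ and using (6) proves (5).

**Choosing the parameters.** If $g=1$, then $\gamma=(1-1/r)^r$. Letting $k\to\infty$ in (5) gives the first bound of Theorem 3.

For large $r$, take $g=k=\lfloor(r/(27\ln r))^{1/3}\rfloor$. The probability that one of the $r$ random vertices is a lock is at most $1/k$. The number of them in locked rows is binomial with mean $r/k$. By Chernoff's inequality, it falls outside the typical interval with probability at most $2e^{-r/(27k^3)}\le2/r$. Therefore
$$\Big(1-\frac1k\Big)\gamma\ge1-\frac2k-\frac2r=1-O\big((\log r/r)^{1/3}\big).\qquad\square$$
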